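# Non-Exponential Localization and Unbounded Spreading of Matter Waves in 2D Speckle Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a non-interacting matter wave suddenly exposed to a two-dimensional optical speckle. For blue detuning of any strength, we prove that the fraction of atoms promoted above the energy $k^2/2$ decays as $\exp[-(1+o(1))\,k\ln k]$. We then prove, directly from the Schrödinger equation, that the stationary average density never decays exponentially, whatever the initial state. Within the self-consistent theory of localization we obtain the complete long-time laws. In weak disorder the cloud keeps diffusing after the localization time, with a diffusion constant of order $\hbar/m$ that does not vanish with the disorder strength. At still longer times its variance grows as $t^{1-o(1)}$, and the fraction of atoms beyond a radius $r$ decays more slowly than any power of $r$. Lastly, we revise the criteria for observing localization in a 2D expansion experiment.

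## 1 Introduction

The expansion of a cold atomic cloud in laser speckle is a standard probe of Anderson localization [1,2]. Its two-dimensional theory was worked out by Miniatura, Kuhn, Delande and Müller [3], using the self-consistent theory of localization [4,5]. For a condensate with maximal wave number $k_{\max}$, they found a stationary density with an exponential tail of length $\xi_{\rm loc}(k_{\max})$, a variance that saturates, and a residual diffusion due only to dephasing. They singled out two dimensions as the case in which the tail is always exponential.

That calculation gives an atom of momentum $p$ the sharp energy $p^2/2m$. It has since become standard to use the spectral function instead [6,7]. This broadening is known to modify the localized profile in 1D [8], and the energy-resolved theory has recently been tested against simulations and experiment in 3D [2,9]. Speckle spectral functions have been calculated semiclassically [10,11] and measured [12]. In 2D, however, the localization length grows so fast with energy that long times are governed by the extreme high-energy tail of the spectral function. To our knowledge this tail has not been determined.

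Other recent work on 2D localization does not reach this question. Pure point spectrum at every disorder has been announced for the lattice Anderson model [13], and exponential lower bounds on the localization length have been obtained for band matrices [14]. Lattice wave packets show stretched-exponential corrections to a leading exponential decay [15]. All these models lack an unbounded kinetic energy.

In the present paper we determine the tail exactly and replace the density profile, the variance and the localized fraction of [3] accordingly. Two kinds of results should be distinguished. The energy tail (10) and the exclusion of exponential decay (11) are proved without approximation. The long-time laws (24), (25), (28) and (29) are derived within the self-consistent theory, as were the results they replace.

We proceed as follows. Section 2 defines the model and the observables. Section 3 derives the energy distribution, and section 4 the exact bound on the density. Section 5 treats the long-time dynamics self-consistently. Section 6 draws the experimental consequences.

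## 2 Matter waves released in a speckle potential

### 2.1 Speckle statistics

We set $\hbar=m=\zeta=1$, where $\zeta$ is the correlation length. The Hamiltonian is

$$H=\frac{p^2}{2}+V,\qquad V=\eta\,(I-1),\qquad I=|\mathcal E|^2,\qquad \mathcal E(\mathbf r)=\frac1{\sqrt\pi}\int_{q\le1}e^{i\mathbf q\cdot\mathbf r}\,dZ(\mathbf q). \tag{1}$$

Here $Z$ is circular complex Gaussian white noise, and $\eta>0$ corresponds to blue detuning. This is the circular-aperture speckle of [3]. The power spectrum of $I-1$ is

$$P(q)=8\left[\arccos\frac q2-\frac q2\sqrt{1-\frac{q^2}4}\,\right]\Theta(2-q). \tag{2}$$

Disorder averages are denoted by an overline, and we write $\|u\|_*^2=\overline{\int|u|^2}$ for random wave functions.

Two properties of $I$ will be used. First, multiplication by $I$ increases the radius of the momentum support by at most 2. Second, if $u$ is a polynomial of degree at most $d$ in the field, then

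$$\|Iu\|_*\le4(d+2)\,\|u\|_*. \tag{3}$$

Indeed, at each point $I=(g_1^2+g_2^2)/2$ with standard real Gaussians $g_i$. Each $g_i$ is the sum of a creation and an annihilation operator on the Wiener chaos [16], so its norm on polynomials of degree at most $d$ does not exceed $2\sqrt{d+1}$.

### 2.2 Observables

The initial state $\psi$ is independent of the disorder. Mixed states follow by linearity. Its momentum distribution is $\pi_0$, and $\langle\cdots\rangle_{\pi_0}$ denotes the corresponding average. Unless stated otherwise, $\pi_0$ has a bounded support of radius $k_{\max}$.

Since $\overline{f(H)}$ commutes with translations, the average energy distribution depends on $\psi$ only through $\pi_0$. It reads $\mu=\langle A_{\mathbf p}\rangle_{\pi_0}$, where $A_{\mathbf p}(dE)$ is the spectral function normalized to one. We write $\varepsilon_k=k^2/2$ and define

$$W(k)=\mu(E>\varepsilon_k),\qquad Q(r)=\lim_{T\to\infty}\frac1T\int_0^T\!dt\int_{r'>r}\overline{|\psi(\mathbf r',t)|^2}\,d\mathbf r'. \tag{4}$$

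Thus $W(k)$ is the fraction of fast atoms, and $Q(r)$ is the stationary fraction outside the disc $B_r$ of radius $r$. The increase of the position variance is denoted by $\sigma^2(t)$. The theory of [3] has $W(k)=0$ for $k>k_{\max}$.

## 3 Energy distribution of the released atoms

### 3.1 Weak disorder

We first recall the Born wing of the spectral function, in a form that controls the limit $\eta\to0$ for either sign of $\eta$. A plane wave, normalized per unit area, obeys $(H-\varepsilon_p)|\mathbf p\rangle=V|\mathbf p\rangle$. Hence $(E-\varepsilon_p)^2A_{\mathbf p}(dE)$ is exactly the energy distribution of $V|\mathbf p\rangle$. By Duhamel's formula and (3), its Fourier transform is

$$\overline{\langle\mathbf p|Ve^{-iHt}V|\mathbf p\rangle}=\eta^2\!\int\!\frac{d\mathbf p'}{(2\pi)^2}P(|\mathbf p'-\mathbf p|)\,e^{-i\varepsilon_{p'}t}+O(|\eta^3t|).$$

Convergence of Fourier transforms implies weak convergence of measures, and the limit has no atoms. For every $k>k_{\max}$ we therefore get

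$$\lim_{\eta\to0}\frac{W(k)}{\eta^2}=w(k)=\left\langle\int_{p'>k}\frac{d\mathbf p'}{(2\pi)^2}\frac{P(|\mathbf p'-\mathbf p|)}{(\varepsilon_{p'}-\varepsilon_p)^2}\right\rangle_{\pi_0}. \tag{5}$$

The function $w$ is positive up to $k_{\max}+2$. Moreover, (3) gives $\int(E-\varepsilon_p)^4A_{\mathbf p}(dE)=O(\eta^2)$. So, for fixed $k>k_{\max}$, the integral $\eta^{-2}\int_{E>\varepsilon_k}E^4\,d\mu$ stays bounded as $\eta\to0$.

### 3.2 Moments at any disorder strength

Larger energies require many momentum transfers. We now fix any $\eta>0$, put $K=H+\eta=p^2/2+\eta I\ge0$, and study $M_N=\|K^N\psi\|_*$ for large $N$. Let $L=\ln N$.

To bound $M_N$ from above, we expand $K^N$ into ordered products and consider one with $n$ factors $I$. By (3), the $j$-th such factor multiplies the norm by at most $8j$. Each kinetic factor multiplies it by at most $b_n=(k_{\max}+2n)^2/2$. Consequently

$$M_N\le\sum_{n=0}^N\binom Nn\,n!\,(8\eta)^n\,b_n^{N-n}\le\sum_{n=0}^N(8\eta N)^n\,b_n^{N-n}. \tag{6}$$

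Set $x=(n+k_{\max}/2)L/N$, so that $b_n=2x^2N^2/L^2$. For large $N$, terms with $x<1/L$ are at most $(2N^2/L^4)^N$. For the other terms, $\ln(b_n/8\eta N)\ge(1-o(1))L$ uniformly, and each is at most

$$(2N^2/L^2)^N\exp\{N[2\ln x-(1-o(1))x]+O(L)\}.$$

The maximum of $2\ln x-x$ is $2\ln2-2$. This yields $M_N^{1/N}\le(1+o(1))\,8N^2/(eL)^2$.

For the lower bound, we evaluate $M_N^2=\overline{\langle\psi|K^{2N}|\psi\rangle}$ by Wick's theorem in momentum space. Every pairing is an integral of kinetic energies against non-negative weights, multiplied by a power of $\eta>0$. We may therefore discard any terms we like.

We keep only the product $(\eta I)^n(p^2/2)^{2N-2n}(\eta I)^n$. In it we keep the $(n!)^2$ pairings that connect every field on the left to a field on the right. Each of them equals $\eta^{2n}$ times the mean of

$$\left[\tfrac12|\mathbf p+\mathbf q_1+\dots+\mathbf q_{2n}|^2\right]^{2N-2n},$$

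where the $\mathbf q_i$ are independent and uniform on the unit disc. Let $c_\delta>0$ be the probability that the first component of $\mathbf q_i$ exceeds $1-\delta$. For large $n$, restricting all $\mathbf q_i$ in this way gives

$$M_N\ge n!\,(\eta c_\delta)^n\left[\tfrac12\big(2n(1-\delta)-k_{\max}\big)^2\right]^{N-n}. \tag{7}$$

We choose $n=\lfloor2N/L\rfloor$. The factor $n!\,(\eta c_\delta)^n$ is then $e^{(2+o(1))N}$. The last factor is $[8(1-\delta)^2N^2/L^2]^N\,e^{-(4+o(1))N}$. Letting $\delta\to0$ after $N\to\infty$, we see that the two bounds coincide:

$$M_N^{1/N}=(1+o(1))\,\frac{8N^2}{e^2\ln^2N}. \tag{8}$$

### 3.3 High-energy tail

Let $\kappa=\sqrt{2(E+\eta)}$, and let $\langle\cdots\rangle_\mu$ denote the average over $\mu$. Since $\langle\kappa^{4N}\rangle_\mu=4^NM_N^2$, equation (8) states that $\langle\kappa^s\rangle_\mu^{1/s}\sim s/(e\ln s)$ for $s=4N$. The left side increases with $s$, so this holds for all real $s\to\infty$.

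With $a=k\ln k$ and any fixed $\lambda>0$, it follows that

$$\big\langle(\kappa/k)^{\lambda a}\big\rangle_\mu=e^{a[\Lambda(\lambda)+o(1)]},\qquad\Lambda(\lambda)=\lambda\ln\lambda-\lambda. \tag{9}$$

Markov's inequality at $\lambda=1$ gives $\mu(\kappa>k)\le e^{-a(1+o(1))}$.

Conversely, take $\lambda>1$. The region $\kappa\le k$ contributes at most $\langle(\kappa/k)^a\rangle_\mu$ to (9). This is negligible, because $\Lambda(\lambda)>\Lambda(1)$. Hölder's inequality on the remaining region gives

$$e^{a[\Lambda(\lambda)+o(1)]}\le e^{a[\Lambda(\lambda^2)/\lambda+o(1)]}\;\mu(\kappa>k)^{1-1/\lambda}.$$

Thus $\ln\mu(\kappa>k)\ge-a[\lambda^2\ln\lambda/(\lambda-1)+o(1)]$. We let $\lambda\to1$. The energy shift by $\eta$ is immaterial at this order, and we obtain, for every $\eta>0$,

$$\boxed{\ \ln W(k)=-(1+o(1))\,k\ln k,\qquad k\to\infty.\ } \tag{10}$$

The leading term depends neither on the disorder strength nor on $k_{\max}$. The tail is far heavier than the classical probability $\exp(-k^2/2\eta-1)$ of starting on a potential peak of height $\varepsilon_k$.

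The lower bound in (10) holds for every initial state. Indeed, $\mu$ is linear in $\pi_0$, so one may discard all momenta outside a disc of positive weight.

## 4 Exact bound on the stationary density

We now show that, for every $\eta>0$ and every initial state,

$$\boxed{\ Q(r)\ge\exp\!\big[-C\sqrt r\,(\ln r)^{3/2}\big]\quad\text{for all sufficiently large }r.\ } \tag{11}$$

In this section $C$ and $c$ denote positive constants that depend only on $\eta$. No assumption is made on the spectral type of $H$.

The bound excludes an exponential tail of any decay length. It applies, for instance, to states of bounded momentum support whose initial density decays as $\exp(-r^{0.9})$, so the slow decay is not inherited from the initial state.

### 4.1 Reduction to eigenfunctions

By the RAGE theorem [17], the time-averaged weight inside $B_r$ tends to $\sum_E\int_{B_r}|\Pi_E\psi|^2$. The sum runs over the eigenvalues of $H$, with eigenprojectors $\Pi_E$.

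Let $\beta(k,r)$ be the probability that some eigenfunction of energy above $\varepsilon_k$ has more than half of its weight in $B_r$. In all other realizations, at least half of the weight above $\varepsilon_k$ ends up outside $B_r$. Therefore

$$Q(r)\ge\tfrac12\,[W(k)-\beta(k,r)]. \tag{12}$$

We need $\beta$ to be smaller than the tiny weight (10). This forces us to allow for very bright speckle spots.

### 4.2 Bright spots

Let $R=k^2$ and $U=2\eta I$, and divide the plane into unit squares $S_j$. The supremum of $|\mathcal E|+|\nabla\mathcal E|$ on a unit square has a Gaussian tail. By a union bound, the fields with $|\mathcal E|^2+|\nabla\mathcal E|^2\le C\ln k$ on $B_R$ thus form a set of probability at least $1/2$.

We apply Borell's Gaussian isoperimetric inequality [18] to this set. It states that, with probability at least $1-e^{-v^2/2}$, the field is a member of the set plus a shift $h$ of Cameron–Martin norm at most $v$. For the field (1), this means that $h$ is band-limited to the unit disc and that $\int|h|^2\le2\pi v^2$.

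The Sobolev inequality on each square, together with the band limit, gives

$$\sum_j\sup_{S_j}\big(|h|^2+|\nabla h|^2\big)\le C\|h\|_{H^3}^2\le Cv^2.$$

We choose $v^2=4k\ln k$. With probability at least $1-e^{-2k\ln k}$, there are then numbers $u_j\ge0$ such that

$$U+|\nabla U|\le C\ln k+u_j\ \text{ on }S_j\cap B_R,\qquad\sum_ju_j\le Ck\ln k. \tag{13}$$

### 4.3 Width of the fast eigenfunctions

We assume (13) and use the Morawetz multiplier method for the Helmholtz equation [19]. Let $\phi$ be a normalized eigenfunction of energy above $\varepsilon_k$. Then $-\Delta\phi+U\phi=\kappa^2\phi$ with $\kappa>k$, and $\int|\nabla\phi|^2\le\kappa^2$.

For a smooth real function $G$ and a smooth vector field $\mathbf X$, both compactly supported, we have

$$\int G|\nabla\phi|^2=\int\Big[G(\kappa^2-U)+\tfrac12\Delta G\Big]|\phi|^2, \tag{14}$$

$$2\int\partial_iX_j\,\mathrm{Re}(\partial_i\phi^*\partial_j\phi)=\int\Big[\mathbf X\cdot\nabla U+\tfrac12\Delta\,\mathrm{div}\mathbf X\Big]|\phi|^2. \tag{15}$$

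The first identity is an integration by parts. For the second, the tensor

$$2\,\mathrm{Re}(\partial_i\phi^*\partial_j\phi)-\delta_{ij}\big[|\nabla\phi|^2-(\kappa^2-U)|\phi|^2\big]$$

has divergence $-|\phi|^2\partial_jU$. One integrates this against $X_j$ and uses (14) with $G=\mathrm{div}\mathbf X$.

Let $0\le\chi\le1$ equal one on $B_{R/2}$ and vanish outside $B_R$, with derivatives $O(1/R)$. For any point $\mathbf y$ and any $\rho\ge1$, put

$$\alpha=\sqrt{\rho^2+|\mathbf r-\mathbf y|^2},\qquad f=\rho^2/\alpha^3.$$

The Hessian of $\alpha$ is at least $f$ times the identity, and $|\nabla\alpha|\le1$. The derivatives of $\alpha$ of orders one to four are uniformly bounded, as are $f$ and $\nabla f$. Since $|\Delta\alpha^{-n}|\le C\alpha^{-n-2}$ for $n=1,3$, and $\Delta\alpha=1/\alpha+f$, we also have $|\Delta^2\alpha|+|\Delta f|\le Cf$.

Define $J=\int\chi f|\phi|^2$ and $F=\int\chi|\nabla U||\phi|^2$. We insert $G=\chi f$ in (14) and $\mathbf X=\chi\nabla\alpha$ in (15). Because $U\le Ck\ln k\ll\kappa^2$ on $B_R$, we find for large $k$

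$$\frac{\kappa^2}2J-\frac CR\le\int\chi f|\nabla\phi|^2\le\frac F2+CJ+\frac{C\kappa^2}R .$$

Since $R=k^2\le\kappa^2$, this implies, uniformly in $\mathbf y$ and $\rho$,

$$J\le C\,(F+1)/k^2. \tag{16}$$

We use this estimate twice. First take $\rho=1$ and $\mathbf y$ at the centre of $S_j$. Then $\int_{S_j}\chi|\phi|^2\le C(F+1)/k^2$, and (13) gives

$$F\le C\ln k+C\,\frac{\ln k}{k}\,(F+1).$$

Hence $F\le C\ln k$ for large $k$. The bright spots carry too little probability to deflect a fast atom.

Next take $\mathbf y=0$ and $\rho=r\le R/2$. Then $f\ge c/r$ on $B_r$, and

$$\int_{B_r}|\phi|^2\le C\,r\,\frac{\ln k}{k^2}. \tag{17}$$

This is at most $1/2$ for $r=ck^2/\ln k$. For this radius we have shown that $\beta(k,r)\le e^{-2k\ln k}$, which is negligible compared with (10). Since $k\ln k\le C\sqrt r\,(\ln r)^{3/2}$, equation (12) proves (11).

## 5 Self-consistent theory with spectral broadening

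The radius $k^2/\ln k$ is far below the expected localization length. To find the actual asymptotics we now adopt the self-consistent theory.

### 5.1 Energy-resolved equations

In its energy-resolved form [6,7,9], the theory gives the Fourier–Laplace transform of the density as

$$\int\frac{\mu(dE)}{s+D(s,k)q^2},\qquad E=\varepsilon_k,\quad s=-i\omega.$$

As in [3], we neglect the initial size of the cloud. We take from that reference the equations

$$D=D_{\rm B}-\frac1{2\pi}\ln\Big(1+\frac D{s\ell_{\rm B}^2}\Big),\qquad D_{\rm B}=\frac{k\ell_{\rm B}}2=\frac{\gamma(k)}{2\eta^2}, \tag{18}$$

$$\frac{k^2}{\gamma(k)}=\int_0^{2\pi}\frac{d\theta}{2\pi}\,(1-\cos\theta)\,P\big(2k\sin\tfrac\theta2\big). \tag{19}$$

The function $\gamma$ is increasing, with $\gamma\simeq k^2/4\pi$ at small $k$ and $\gamma\simeq45\pi k^5/128$ at large $k$. The localization length is $\xi_{\rm loc}=\ell_{\rm B}(e^{\pi\gamma/\eta^2}-1)^{1/2}$.

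Equations (18) and (19) apply above some wave number $k_1$ in the weak-scattering regime. We assume that all lower energies are localized on lengths not exceeding $\xi_{\rm loc}(k_1)$. Their contribution is then negligible in every limit below, and we omit it.

Integrating the stationary kernel $K_0(r/\xi_{\rm loc})/2\pi\xi_{\rm loc}^2$, and expanding the propagator in $q$, gives

$$Q(r)=\int d\mu\,\frac r{\xi_{\rm loc}}K_1\Big(\frac r{\xi_{\rm loc}}\Big),\qquad\int_0^\infty e^{-st}d\sigma^2(t)=\frac{4\mathcal D(s)}s,\qquad\mathcal D=\int D\,d\mu. \tag{20}$$

One can see why $\mu$ may not be replaced by the on-shell distribution, even as $\eta\to0$. At small $k$ the spectral function has half-width $1/2\tau_s$, where $\tau_s$ is the scattering time, while $k\ell_{\rm B}=2E\tau_s$. The half-width of $\ln\xi_{\rm loc}\simeq\pi k\ell_{\rm B}/2$ is thus $\pi/2$, however weak the disorder.

We shall need two properties of (18). First, positivity of $D$ gives

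$$D(1/t,k)\le\min\big(D_{\rm B},\,\xi_{\rm loc}^2/t\big). \tag{21}$$

For $t\ge1$ and $\ell_{\rm B}\ge1$, the argument of the logarithm in (18) is at most $(1+D_{\rm B})t$. It is at least $t/\ell_{\rm B}^2$ whenever $D\ge1$. With $[x]_+=\max(x,0)$, this gives

$$\Big|D(1/t,k)-\Big[D_{\rm B}-\frac{\ln t}{2\pi}\Big]_+\Big|\le1+\frac{\ln\ell_{\rm B}}\pi+\frac{\ln(1+D_{\rm B})}{2\pi}. \tag{22}$$

Second, $\sigma^2(t)$ is increasing and concave. To see this, note that $z=s\ell_{\rm B}^2/D$ solves

$$z=\frac1{D_{\rm B}}\Big[s\ell_{\rm B}^2+\frac1{2\pi}\int_0^1\frac{z\,dy}{z+y}\Big].$$

Iteration from $z=0$ gives an increasing bounded sequence that converges to the unique positive solution. Each iterate is a complete Bernstein function of $s$, since this class is closed under sums and composition. The class is also closed under pointwise limits, and the reciprocal of such a function is a Stieltjes function [20]. Hence $D/s$ is the Laplace transform of a positive decreasing function, as claimed.

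In particular, $\sigma^2(t)\,\Theta(t'-t)\le\sigma^2(t')\le\sigma^2(t)\max(1,t'/t)$. Integrating against $e^{-t'/t}dt'/t$ yields

$$2t\,\mathcal D(1/t)\le\sigma^2(t)\le4e\,t\,\mathcal D(1/t). \tag{23}$$

### 5.2 Residual diffusion without dephasing

Fix $k_*>k_{\max}$, and let $\eta\to0$, with either sign, such that

$$\eta^2\ln t\to\pi\gamma(k_*),\qquad\eta^2\ln r\to\pi\gamma(k_*)/2 .$$

Then $k_*$ is the wave number whose localization time is $t$ and whose localization length is $r$. These scales lie beyond the ones at which the cloud freezes in [3].

For any small $\delta>0$, the kernel $xK_1(x)\le1$ in (20) tends to one for $k>k_*+\delta$. It is smaller than any power of $\eta$ for $k<k_*-\delta$. From (5) and the continuity of $w$ we obtain

$$\boxed{\ Q(r)/\eta^2\to w(k_*).\ } \tag{24}$$

For the diffusion constant, (21) shows that the range $k<k_*-\delta$ contributes an exponentially small amount. In the remaining range, (22) gives $\eta^2D\to\frac12[\gamma(k)-\gamma(k_*)]_+$, uniformly on bounded intervals. We integrate this against $\eta^{-2}d\mu$. The moment bound below (5) controls $k^8$, whereas $\eta^2D=O(k^5)$, so the limit may be taken under the integral.

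The same limit is obtained for $\mathcal D(s/t)$ at every fixed $s>0$. Since $\sigma^2$ is increasing, the continuity theorem for Laplace transforms [21] converts it to the time domain:

$$\boxed{\ \frac{\sigma^2(t)}{4t}\to\mathcal D_0(k_*)=\frac12\int_{k_*}^\infty\big[\gamma(k)-\gamma(k_*)\big]\,|w'(k)|\,dk=\frac12\int_{k_*}^\infty w\,\gamma'\,dk.\ } \tag{25}$$

The disorder strength has cancelled. A fraction of order $\eta^2$ of the atoms is fast, and these atoms diffuse with a constant of order $\eta^{-2}$. The cloud therefore keeps spreading with a diffusion constant $\mathcal D_0\,\hbar/m$, which decreases only through $\eta^2\ln t$. It stays positive until $\ln t=\pi\gamma(k_{\max}+2)/\eta^2$.

For a very cold cloud, $k_{\max}\to0$, the integral (5) is elementary. For $k\le2$,

$$w(k)=\frac2\pi\int_k^2\frac{P(q)}{q^3}dq=\frac2\pi\left[\Big(2+\frac4{k^2}\Big)\arccos\frac k2-3\sqrt{\frac4{k^2}-1}\,\right]. \tag{26}$$

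In the window $k_{\max}\ll k_*\ll1$ we have $w\simeq4/k^2$ and $\gamma\simeq k^2/4\pi$, so that

$$Q(r)\simeq\frac1{2\ln r},\qquad\mathcal D_0=\frac1{2\pi}\ln\frac1{\eta^2\ln t}+O(1). \tag{27}$$

This special case uses only the Lorentzian wing of the spectral function. It is the 2D counterpart of the broadening effects discussed in [6–8].

### 5.3 Longest times and distances

We finally fix $\eta>0$ and let $r$ and $t$ tend to infinity. Since $\ln\xi_{\rm loc}\sim45\pi^2k^5/256\eta^2$, it is natural to define

$$k_r=\Big(\frac{256\,\eta^2\ln r}{45\pi^2}\Big)^{1/5},\qquad\text{so that}\qquad\xi_{\rm loc}\big((1\pm\delta)k_r\big)=r^{(1\pm\delta)^5+o(1)}.$$

Splitting the integral (20) at $(1\pm\delta)k_r$ gives, for large $r$ and some $c_\delta'>0$,

$$\tfrac12W\big((1+\delta)k_r\big)\le Q(r)\le W\big((1-\delta)k_r\big)+\exp(-r^{c_\delta'}).$$

We insert the exact tail (10) and let $\delta\to0$:

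$$\boxed{\ \ln Q(r)=-\Big(\frac15+o(1)\Big)\Big(\frac{256\,\eta^2\ln r}{45\pi^2}\Big)^{1/5}\ln\ln r.\ } \tag{28}$$

The variance is treated in the same way with $r=\sqrt t$. Above $(1+\delta)k_r$, equation (22) gives $D\ge1$, so $\mathcal D\ge W((1+\delta)k_r)$. Below $(1-\delta)k_r$, equation (21) bounds $D$ by a negative power of $t$. Above $(1-\delta)k_r$ it gives $D=O(k^5)$, which does not affect the exponent in (10). With (23) we conclude that

$$\boxed{\ \sigma^2(t)=t\,\exp\left[-\Big(\frac15+o(1)\Big)\Big(\frac{128\,\eta^2\ln t}{45\pi^2}\Big)^{1/5}\ln\ln t\right].\ } \tag{29}$$

Every energy component is exponentially localized in this theory. Nevertheless, the stationary profile has no finite moment of positive order, and the variance grows faster than $t^b$ for every $b<1$.

## 6 Localization in experiments

### 6.1 A bound for any initial momentum distribution

For $k_{\max}<k_*\le1$, the constant (25) has a simple lower bound. When $k\ge1$, equation (19) reads

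$$\frac{k^5}{\gamma(k)}=\frac1{2\pi}\int_0^2\frac{q^2P(q)\,dq}{\sqrt{1-q^2/4k^2}}.$$

Thus $\gamma(k)/k^5$ increases from $\gamma(1)=(2\pi-16/\pi)^{-1}\approx0.84$. It follows that $\gamma(k)-\gamma(k_*)\ge k^5[\gamma(1)-\gamma(k_*)]$ for $k\ge1$.

In (5) we keep only $p'>1$ and use $(\varepsilon_{p'}-\varepsilon_p)^{-2}\ge4/p'^4$. Since $|\mathbf q+\mathbf p|+|\mathbf q-\mathbf p|\ge2q$ and $P$ is decreasing,

$$\int_{p'>1}\frac{d\mathbf p'}{2\pi}\,p'\,P(|\mathbf p'-\mathbf p|)\ge\int_0^2q^2P\,dq-\int_0^1qP\,dq=\frac{256}{45}-2\pi+\frac{3\sqrt3}2>2.$$

Combining these inequalities gives, for every $\pi_0$,

$$\mathcal D_0\ge\frac2\pi\,\big[\gamma(1)-\gamma(k_*)\big]. \tag{30}$$

### 6.2 Orders of magnitude and revised criteria

We take the rubidium parameters of [3]: $\zeta=0.26\,\mu$m, $k_{\max}=0.65$ and $\eta=0.2$. The time unit is $92\,\mu$s. Since $\eta$ is only moderately small, the following figures are leading-order estimates.

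At the localization time of 2.6 s quoted in [3], one has $\gamma(k_*)\approx0.13$, and (30) gives $\mathcal D_0\gtrsim0.45\,\hbar/m$.

Dephasing is included, as in [3], by the shift $s\to s+1/\tau_\phi$ in $D$. The stationary diffusion constant is then $\mathcal D(1/\tau_\phi)$. For $\tau_\phi^{-1}=6.7\times10^{-5}\,{\rm s}^{-1}$ one has $\gamma(k_*)\approx0.24$, and hence $\mathcal D_0\gtrsim0.38\,\hbar/m$ in an unbounded speckle. This is more than a thousand times the estimate of [3], which is of order $10^{-4}D_{\rm B}$ with $D_{\rm B}\approx1.2\,\hbar/m$.

The localized fraction changes much less. Reference [3] finds all atoms below the effective threshold $k_c=0.818$. Equation (26) places about 6% above it, even for a cloud with $k_{\max}\to0$. In a finite speckle these atoms will appear mainly as a loss.

After a sudden switch-on, therefore, neither a saturating variance nor an exponential far tail is a valid criterion for 2D localization. The robust observable is the fraction that remains inside a fixed radius, $1-\eta^2w(k_*)$.

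Energy-selective loading [2,9] multiplies $\mu$ by a filter function, which is simply inserted in the first integral of (25). A plateau of the variance is then visible as long as the filtered value of $\mathcal D_0t$ stays below the mean of $\xi_{\rm loc}^2$ over the loaded atoms.

## 7 Conclusion

We have determined the leading high-energy tail of the spectral function in a blue-detuned speckle of arbitrary strength. We have also proved that no state prepared independently of the disorder settles into an exponentially decaying average density.

Within the self-consistent theory, the exponential profile and the saturating variance of [3] are replaced by (24) and (25) in weak disorder, and by (28) and (29) at the largest scales. Most atoms still localize, but the cloud as a whole retains a diffusion constant of order $\hbar/m$ for exponentially long times.

Two points remain open. First, our proofs of (10) and (11), and hence (28) and (29), do not cover red detuning. Second, we have not proved the divergence of the variance from the Schrödinger equation alone. By (10) and (12), it would suffice to establish $\beta(k,\exp k^{1+\delta})\le e^{-2k\ln k}$ for some $\delta>0$ and all large $k$. This radius is much smaller than the predicted localization length $\exp(ck^5)$, but far larger than the one reached in section 4.
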